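\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\scshape Theorem}
\theoremstyle{definition}
\newtheorem{remark}{\scshape Remark}

\def\hd{\bar{\partial}}
\def\p{\partial}
\def\e{\tilde\eta}
\def\os{{\Omega_0^s}}
\def\of{{\Omega_0^f}}
\def\g{\Gamma}
\def\ddt{\frac{d}{dt}}
\def\DD{\mathcal D}
\def\EE{\mathcal E}
\def\LL{\mathcal L}
\def\QQ{\mathcal Q}
\DeclareMathOperator{\dv}{div}
\newcommand{\an}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!| #1|\!|\!|}

\title{A Lyapunov functional near equilibrium for the moving interface problem between Navier-Stokes and the linear wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent
{\bf Abstract.} {\small We give a short proof of Coutand's theorems on a viscous incompressible fluid coupled, across a moving interface, to an undamped linear wave equation: solutions starting near equilibrium exist for all positive time, and they converge to a solution with a flat interface. Both statements follow from one Lyapunov functional, built from one energy identity and one multiplier identity. Gravity is allowed. The requirement that the elastic coefficient $\lambda$ be large is replaced by the explicit condition $\lambda>\frac32 gh_s$, where $h_s$ is the height of the solid.}

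\section{Introduction}

A viscous fluid in contact with a solid gives rise to a free boundary problem, and what is known about it for large time depends on the model chosen for the solid. For rigid bodies, weak solutions were constructed in \cite{DE}, \cite{SMST}. For plates, whose energy controls two derivatives of the interface, weak solutions exist until contact occurs \cite{CDEG}. For a damped beam in two dimensions, strong solutions are global \cite{GH}.

When the solid obeys a second order hyperbolic equation, the basic energy no longer controls the geometry. Local in time existence is due to Coutand and Shkoller \cite{CS1}, \cite{CS2}, and was extended in \cite{KT}, \cite{RV}, \cite{BGT}. With damping added to the wave equation, small data global results were obtained in \cite{IKLT2}, \cite{IKLT3}, \cite{KO1}, \cite{KO2}, and recently a priori estimates in curved domains in \cite{IKO}, \cite{IK}. Without damping, but with the interface held fixed, convergence to time periodic pressure waves was proved in \cite{DL}.

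The undamped problem with a moving interface was solved by Coutand \cite{C}, in a horizontally periodic channel. He proved global existence near equilibrium, and convergence to a solution in which the fluid is at rest, the interface is flat, and the solid vibrates vertically. We know of no other proof of these results. Their difficulty is that the vertical vibrations persist, so that the pressure does not decay.

Our aim is to prove both theorems of \cite{C} by a much shorter argument. We start from the same local in time theory and use none of the global estimates of \cite{C}. Everything follows from the inequality
\[
\ddt\LL+c\,\DD^2\le0\,,\qquad \LL\simeq N^2\,,
\]
where $N$ is the norm of existence of \cite{C}, and the dissipation $\DD$ vanishes only along flat interface solutions. Three observations lead to it.

\begin{enumerate}
\item We subtract the hydrostatic pressure at the current position of each point, and not at its reference position. Gravity then disappears from the fluid. Its linear part survives as a symmetric operator on the interface, which goes into the energy. This removes the need for a special structure of the Jacobian, for a separate computation of the potential energy, and for tracking $\lambda$ through the nonlinear estimates.

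\item The pressure is bounded at each time by $N$, and in the energy estimate this bound is all we use. The pressure is never decomposed there, and all the differentiated problems are treated by one computation.

\item We apply one multiplier to the displacement minus the horizontal mean of its vertical component. The mean pressure drops out of the linearized problem for this quantity. The resulting identity gives at once the interface estimate needed for global existence and the interior estimate needed for convergence, which in \cite{C} come from separate arguments.
\end{enumerate}
After this, the large time behaviour reduces to Duhamel's formula for a string with an integrable source. This replaces the five step construction of the limit in \cite{C}.

Several ideas are borrowed. From \cite{C} we take the description of the fluid domain by an extension of the solid displacement, and above all the discovery that horizontal derivatives of the displacement on the interface are square integrable in time. The integrability in time of the mean vertical velocity of the interface is also observed there. Our multiplier is of the classical Rellich--Morawetz type (see \cite{Ko}), and its two halves appear in \cite[Section 11]{C}. Subtracting the hydrostatic pressure is customary for viscous surface waves \cite{Be}. Combining tangential energy estimates with two Stokes estimates, and integrating by parts in time the highest derivative of the pressure, are standard devices; see \cite{CS1}, \cite{GT}, \cite{KO1}, \cite{C}, \cite{IK}. The final scattering argument is Cook's \cite{Co}.

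The paper is organized as follows.

Section \ref{notations} fixes the notations, and Section \ref{description} describes the problem and its flat interface solutions.

In Section \ref{ALE}, we pass to a fixed domain, remove gravity from the fluid, and state the two Theorems.

Section \ref{pressure} contains the estimates at fixed time, Section \ref{multiplier} the multiplier identity, and Section \ref{energy} the energy identity.

We add these up in Section \ref{global} to obtain global existence, and we deduce convergence in Section \ref{convergence}.

\section{Notations}\label{notations}

\subsection{Derivatives and horizontal averages}

All functions are $L$-periodic in $x_1$ and $x_2$. We set $\mathbb T^2=(\mathbb R/L\mathbb Z)^2$, $d_3=(0,0,1)$, and for $0<h_s<h$,
\[
\os=\mathbb T^2\times(0,h_s)\,,\quad \of=\mathbb T^2\times(h_s,h)\,,\quad
\g_B=\{x_3=0\}\,,\quad \g=\{x_3=h_s\}\,,\quad \g_{top}=\{x_3=h\}\,.
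\]
Superscripts on vectors denote components, $F_{,k}=\p F/\p x_k$, and $(\nabla v)_{ij}=v^i_{,j}$. The divergence of a matrix is taken row by row. The horizontal gradient is $\hd=(\p_1,\p_2)$, and $\Lambda=(1-\p_1^2-\p_2^2)^{1/2}$. We write $\p=(\p_t,\p_1,\p_2)$, and $\p^\beta$ always denotes a product of at most two of these three derivatives, possibly the identity. The horizontal average of $F$ is $m(F)=L^{-2}\int_{\mathbb T^2}F\,dx_1dx_2$.

\subsection{Conventions on constants}

Constants, including those implicit in $\lesssim$ and $\simeq$, depend only on $L,h,h_s$ and the physical parameters $\nu,\lambda,g$. They never depend on time.

\subsection{Sobolev norms and products}

We denote by $\|\cdot\|_k$ the $H^k$ norm on the phase ($\of$ or $\os$) where the function is defined, and we set $|F|_s=\|\Lambda^sF\|_{L^2(\g)}$. At a given time, we also set
\[
\an{\phi}_k=\|\phi\|_k+\|\phi_t\|_{k-1}\,,\qquad \tn{\phi}=\|\phi\|_2+\|\phi_t\|_1+\|\phi_{tt}\|_0\,,
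\]
so that $\|\p^\beta\phi\|_0\le\tn\phi$. In three dimensions, $\|\phi\psi\|_k\lesssim\|\phi\|_2\|\psi\|_k$ for $k=0,1,2$, and $\|\phi\psi\|_0\lesssim\|\phi\|_1\|\psi\|_1$. Leibniz' rule therefore gives
\begin{subequations}\label{prod}
\begin{align}
\an{\phi\psi}_k&\lesssim\an\phi_2\an\psi_k\qquad(k=1,2)\,,\label{p1}\\
\tn{\phi\psi}&\lesssim\an\phi_2\tn\psi+\tn\phi\an\psi_2\,,\label{p2}\\
\|[\p^\beta,\phi]\psi\|_0&\lesssim\an{\p\phi}_1\an\psi_2\,,\label{p3}
\end{align}
\end{subequations}
where $[\p^\beta,\phi]\psi=\p^\beta(\phi\psi)-\phi\,\p^\beta\psi$. In particular, $\tn\cdot$ is an algebra norm up to a constant.

\section{Description of the problem and of its flat interface solutions}\label{description}

\subsection{The equations}

Let $\nu>0$, $\lambda>0$ and $g\ge0$. The displacement $\eta$ of the solid satisfies
\begin{equation}\label{wave}
\eta_{tt}-\lambda\Delta\eta=-gd_3\ \text{ in }\os\,,\qquad \eta=0\ \text{ on }\g_B\,.
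\end{equation}
The interface at time $t$ is $\g(t)=X(\g,t)$, where $X=x+\eta$. In the region $\Omega^f(t)$ between $\g(t)$ and $\g_{top}$, the velocity $u$ and the pressure $p$ of the fluid satisfy
\begin{equation}\label{NS}
u_t+u\cdot\nabla u-\nu\Delta u+\nabla p=-gd_3\,,\qquad \dv u=0\,,\qquad u=0\ \text{ on }\g_{top}\,.
\end{equation}
With the (non unit) normal $n=X_{,1}\times X_{,2}$, velocity and stress are matched by
\begin{equation}\label{match}
u\circ X=\eta_t\,,\qquad \big((\nu\nabla u-pI)\circ X\big)\,n=\lambda\eta_{,3}\qquad\text{on }\g\,.
\end{equation}
We denote by $h_eL^2$ the initial volume of the solid, that is, of the region between $\g_B$ and $\g(0)$.

\subsection{The equilibrium and the flat interface solutions}

The canonical equilibrium is
\[
u=0\,,\qquad \eta=\eta_e=\frac{g}{2\lambda}x_3(x_3-h_s)\,d_3\,,\qquad p=-gx_3+\frac{gh_s}2\,.
\]
More generally, let $\alpha(x_3,t)$ solve
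\begin{equation}\label{wave1d}
\alpha_{tt}-\lambda\alpha_{,33}=-g\ \text{ in }(0,h_s)\,,\qquad \alpha(0,t)=0\,,\qquad\alpha(h_s,t)=h_e-h_s\,.
\end{equation}
Then $u=0$, $\eta=\alpha d_3$ and $p=-g(x_3-h_e)-\lambda\alpha_{,3}(h_s,t)$ solve (\ref{wave})--(\ref{match}), with $\g(t)=\{x_3=h_e\}$. Following \cite{C}, we call these the \emph{flat interface solutions}.

\section{Arbitrary Lagrangian formulation and statement of the results}\label{ALE}

\subsection{The extension of the displacement}

As in \cite{C}, let $\e$ be the solution in $\of$ of the homogeneous Stokes system with constant divergence such that $\e=\eta$ on $\g$ and $\e=0$ on $\g_{top}$. We only use that the map $\eta|_\g\mapsto\e$ is linear, commutes with horizontal translations, and is bounded from $H^{k-\frac12}(\g)$ to $H^k(\of)$ for $k=1,2,3$. In $\of$ we set
\begin{gather*}
X=x+\e\,,\qquad J=\det\nabla X\,,\qquad a=J(\nabla X)^{-T}\,,\qquad K=J^{-1}a^Ta\,,\\
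n=ad_3=X_{,1}\times X_{,2}\,,\qquad v=u\circ X\,,\qquad b=a^T(v-\e_t)\,.
\end{gather*}
We recall Piola's identity $\dv a=0$.

\subsection{Removing gravity from the fluid}

Our unknowns are $v$ and
\[
w=\eta-\eta_e\ \text{ in }\os\,,\qquad q=p\circ X+gX^3-\frac{gh_s}2\ \text{ in }\of\,.
\]
On $\g$ we have $w=\eta=\e$, $\lambda\eta_{,3}=\lambda w_{,3}+\frac{gh_s}2d_3$ and $p\circ X=q-gw^3-\frac{gh_s}2$. With $S=\nu\nabla v\,K-qa$, the stress condition in (\ref{match}) thus reads
\[
\lambda w_{,3}=Sd_3+\tfrac{gh_s}{2}(n-d_3)+gw^3n\,.
\]
Since $n-d_3=(-w^3_{,1},-w^3_{,2},w^1_{,1}+w^2_{,2})+w_{,1}\times w_{,2}$ on $\g$, the last two terms add up to $Bw+R$, where
\begin{equation}\label{BR}
Bw=\tfrac{gh_s}2\,(-w^3_{,1},\,-w^3_{,2},\,w^1_{,1}+w^2_{,2})+gw^3d_3\,,\qquad
R=\tfrac{gh_s}2\,\e_{,1}\times\e_{,2}+g\e^3(n-d_3)\,.
\end{equation}
Note that $R$ is defined in all of $\of$. The problem (\ref{wave})--(\ref{match}) becomes
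\begin{subequations}\label{ale}
\begin{alignat}{2}
Jv_t+b\cdot\nabla v&=\dv S\,,\qquad a:\nabla v=0\qquad&&\text{in }\of\,,\label{ale.a}\\
w_{tt}&=\lambda\Delta w&&\text{in }\os\,,\label{ale.b}\\
\lambda w_{,3}-Bw&=Sd_3+R\,,\qquad w_t=v\qquad&&\text{on }\g\,,\label{ale.c}
\end{alignat}
\end{subequations}
with $v=0$ on $\g_{top}$ and $w=0$ on $\g_B$. This is the Arbitrary Lagrangian system of \cite{C}, written for the unknowns $(v,q,w)$.

\subsection{Norms and local in time existence}\label{local}

The norms of \cite{C} are
\begin{gather*}
N=\tn v+N_s\,,\qquad N_s=\sum_{k=0}^3\|\p_t^kw\|_{3-k}\,,\qquad D=\sum_{k=0}^2\|\p_t^kv\|_{3-k}\,,\\
E(t)=\sup_{[0,t]}N^2+\int_0^tD^2\,.
\end{gather*}
A solution on $[0,T]$ always means one with $E(T)<\infty$. It satisfies $\an q_2\in L^2(0,T)$, because (\ref{ale.a}) determines $\nabla q$ and the third component of the stress condition determines the trace of $q$.

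We enlarge the dissipation with the help of the projection $\Pi z=z-m(z^3)d_3$:
\begin{equation}\label{DD}
\DD=D+|\Pi w|_{\frac52}+\|\Pi w\|_0\,.
\end{equation}

The theorems of \cite{C} concern data satisfying the compatibility conditions of the local in time theory, which we call \emph{compatible} data. That theory originates in \cite{CS1}, \cite{CS2}, and is taken as given in \cite[Sections 4.2, 4.3 and 10]{C}. We take it as given too, in the same form.

\medskip
\noindent{\bf Local existence.} {\it There are $\rho,\tau>0$ and $C_0\ge1$ such that compatible data with $N(0)\le\rho$ generate a unique solution on $[0,\tau]$, with $E(\tau)\le C_0N(0)^2$. The state of a solution at a later time is again compatible.}
\medskip

This statement is used only in Section \ref{continuation}. The a priori estimate (\ref{apriori}) does not depend on it.

\subsection{Statement of the Theorems}

\begin{theorem}[Global in time existence]\label{thm1}
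Assume that
\begin{equation}\label{lambda}
\lambda>\tfrac32\,gh_s\,.
\end{equation}
There are $\epsilon_0>0$ and $C>0$ such that, for all compatible data with $E(0)=N(0)^2\le\epsilon_0$, the solution exists for all positive time and
\[
\sup_{[0,\infty)}N^2+\int_0^\infty\DD^2\le CN(0)^2\,.
\]
In particular, $E(t)\le C\epsilon_0$ for all $t\ge0$.
\end{theorem}

\begin{theorem}[Asymptotic convergence]\label{thm2}
For the solution of Theorem \ref{thm1}, the following hold as $t\to\infty$.
\begin{enumerate}
\item $\|v\|_{H^2(\of)}+\|v_t\|_{H^1(\of)}\to0$.
\item $\|\eta-(h_e-h_s)d_3\|_{H^{5/2}(\g)}\to0$.
\item There is a solution $\alpha$ of (\ref{wave1d}), with $\alpha(\cdot,0)\in H^3(0,h_s)$ and $\alpha_t(\cdot,0)\in H^2\cap H^1_0(0,h_s)$, such that for all $1\le s<3$,
\[
\|\eta-\alpha d_3\|_{H^s(\os)}+\|\eta_t-\alpha_td_3\|_{H^{s-1}(\os)}\to0\,.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
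The assumption in \cite{C} is $\lambda\ge\max(1,cg^2)$ with $c$ large. It gives $\lambda\ge\sqrt c\,g$ and $\lambda>0$, hence (\ref{lambda}) as soon as $c>\frac94h_s^2$. The convergences in the solid stated in \cite{C} are those of item 3, with $s=2$ for the horizontal components and $s=1$ for the vertical one. So Theorems \ref{thm1} and \ref{thm2} contain Theorems 1 and 2 of \cite{C}.
\end{remark}

\section{Pressure and velocity estimates at fixed time}\label{pressure}

From here until the end of Section \ref{lyapunov}, we assume (\ref{lambda}) and consider a solution on $[0,T]$ with $N\le\delta$, where $\delta>0$ is small. The constants do not depend on $\delta$. Estimates at fixed time hold for almost every $t$.

\subsection{The coefficients}

On $\g$, we have $\e=w$, $\e_t=v$ and $\hd\e=\hd\Pi w$. Taking traces from the solid, from the fluid, or using (\ref{DD}), we find
\begin{equation}\label{ext}
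\tn\e+\tn{\nabla\e}\lesssim N_s\,,\qquad \tn{\e_t}+\tn{\nabla\e_t}\lesssim D\,,\qquad \an{\p\e}_2\lesssim\min(N_s,\DD)\,.
\end{equation}
Let $\Phi$ be any of $J-1$, $a-I$, $K-I$. It is a convergent power series in $\nabla\e$ with no constant term, and $\p\Phi=\Phi'(\nabla\e)\,\p\nabla\e$. So (\ref{prod}) and (\ref{ext}) give
\begin{equation}\label{coef}
\tn\Phi\lesssim N\,,\qquad\tn{\Phi_t}\lesssim D\,,\qquad\an{\p\Phi}_1\lesssim\min(N,\DD)\,,\qquad\an b_2\lesssim N\,,\qquad\tn b\lesssim D\,.
\end{equation}
Next, $n-d_3$ and $R$ are polynomials in $\zeta=(\e,\hd\e)$ in which every monomial has a factor $\hd\e$. The monomials of $R$ have degree at least two. Therefore
\begin{equation}\label{Rest}
\an{n-d_3}_2\lesssim\an{\hd\e}_2\,,\qquad\an R_2\lesssim N\an{\hd\e}_2\,,\qquad
\|R_{tt}\|_1\lesssim\|\zeta\|_2\|\zeta_{tt}\|_1+\|\zeta_t\|_1\|\zeta_t\|_2\lesssim ND\,.
\end{equation}

\subsection{The gravity operator and the tangential energy}

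At horizontal frequency $\xi$, the symbol of $B$ is the sum of two Hermitian matrices, of norms $\frac{gh_s}2|\xi|$ and $g$. In particular $B$ is symmetric. If $z\in H^1(\os)$ vanishes on $\g_B$, its Fourier coefficients satisfy
\begin{equation}\label{trace}
|\hat z(h_s)|^2\le h_s\int_0^{h_s}|\hat z_{,3}|^2\,,\qquad|\xi|\,|\hat z(h_s)|^2\le\int_0^{h_s}|\xi|^2|\hat z|^2+|\hat z_{,3}|^2\,.
\end{equation}
Summing over $\xi$, we obtain
\begin{equation}\label{Bform}
\Big|\int_\g Bz\cdot z\Big|\le\tfrac32gh_s\|\nabla z\|_0^2\,.
\end{equation}
If moreover $z|_\g\in H^1(\g)$, then $|Bz|_0\le gh_s(\frac12|\hd z|_0+h_s^{-1/2}\|z_{,3}\|_0)$, and so
\begin{equation}\label{Bnorm}
|Bz|_0^2\le\tfrac54(gh_s)^2\QQ(z)\,,\qquad\text{where }\ \QQ(z)=|\hd z|_0^2+h_s^{-1}\|z_{,3}\|_0^2\,.
\end{equation}

We define the tangential energy $\EE=\sum_\beta\EE_\beta$ and the tangential dissipation $\bar D$ by
\[
2\EE_\beta=\int_\of J|\p^\beta v|^2+\|\p^\beta w_t\|_0^2+\lambda\|\nabla\p^\beta w\|_0^2-\int_\g B\p^\beta w\cdot\p^\beta w\,,\qquad
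\bar D^2=\sum_\beta\|\nabla\p^\beta v\|_0^2\,.
\]
By (\ref{Bform}) and (\ref{lambda}), $\EE_\beta\simeq\|\p^\beta v\|_0^2+\|\p^\beta w_t\|_0^2+\|\p^\beta w\|_1^2$. The only derivatives of $w$ in $N_s$ not included here contain two vertical derivatives, and they are given by $w_{,33}=\lambda^{-1}w_{tt}-w_{,11}-w_{,22}$. Hence
\begin{equation}\label{solid}
\|v_t\|_0^2+\|v_{tt}\|_0^2+N_s^2\lesssim\EE\lesssim N^2\,.
\end{equation}

\subsection{Two estimates for the Stokes system}

Let $k\in\{0,1\}$ and $(U,P)\in H^{k+2}(\of)\times H^{k+1}(\of)$, with $U=0$ on $\g_{top}$. Set $f=-\nu\Delta U+\nabla P$, $\theta=\dv U$ and $\sigma=\nu U_{,3}-Pd_3$. Then
\begin{align}
\|U\|_{k+2}+\|\nabla P\|_k&\lesssim\|f\|_k+\|\theta\|_{k+1}+|U|_{k+\frac32}\,,\label{dir}\\
\|U\|_{k+2}+\|P\|_{k+1}&\lesssim\|f\|_k+\|\theta\|_{k+1}+|\sigma|_{k+\frac12}\,.\label{neu}
\end{align}
The first is Cattabriga's classical estimate (\cite{Ca}, \cite[Chapter I, Section 2]{Te}; see \cite{GT} for the periodic slab).

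The second is also classical, and follows from the first. Call $A_1$ and $A_2$ the left and right sides of (\ref{neu}). We have $|P|_0\lesssim|\sigma|_0+\|U\|_2$, so (\ref{dir}) and the Poincar\'e and trace inequalities give $A_1\lesssim A_2+\|\nabla\Lambda^{k+1}U\|_0$. Testing the equation with $\Lambda^{2k+2}U$, first for finitely many horizontal frequencies, gives
\[
\nu\|\nabla\Lambda^{k+1}U\|_0^2=\int_\of\Lambda^kf\cdot\Lambda^{k+2}U+\Lambda^{k+1}P\,\Lambda^{k+1}\theta-\int_\g\Lambda^{k+\frac12}\sigma\cdot\Lambda^{k+\frac32}U\lesssim A_1A_2\,.
\]
Thus $A_1\lesssim A_2+\sqrt{A_1A_2}$, which is (\ref{neu}).

\subsection{Estimates in terms of $\EE$ and $\bar D$}

By Piola's identity, (\ref{ale.a}) says that $-\nu\Delta v+\nabla q=f$ and $\dv v=\theta$, with
\[
f=-Jv_t-b\cdot\nabla v+\nu\dv\big(\nabla v\,(K-I)\big)-(a-I)\nabla q\,,\qquad\theta=(I-a):\nabla v\,.
\]
The stress condition in (\ref{ale.c}) is
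\begin{equation}\label{stress}
\lambda w_{,3}-Bw=\nu v_{,3}-qd_3+r\ \text{ on }\g\,,\qquad r=R+\nu\nabla v\,(K-I)d_3-q(n-d_3)\,.
\end{equation}
From (\ref{p1}), (\ref{coef}) and (\ref{Rest}),
\begin{align}
\an f_1+\an\theta_2&\lesssim\an{v_t}_1+N\big(\an v_3+\an{\nabla q}_1\big)\,,\label{fest}\\
\an r_2&\lesssim N\an v_3+\big(N+\an q_2\big)\an{\hd\e}_2\,.\label{rest}
\end{align}

We apply (\ref{neu}) to $(v,q)$ with $k=1$, and to $(v_t,q_t)$ with $k=0$. Since $\an{\hd\e}_2\lesssim N_s$, this yields
\[
\an v_3+\an q_2\lesssim\|v_t\|_1+\|v_{tt}\|_0+N_s+N\big(\an v_3+\an q_2\big)\,.
\]
We absorb the last term, and use $\|v_t\|_1\le\varepsilon\|v_t\|_2+C_\varepsilon\|v_t\|_0$ for the first. By (\ref{solid}), we get $\an v_3+\an q_2\lesssim\EE^{1/2}$, and therefore
\begin{equation}\label{Nest}
N^2\simeq\EE\,,\qquad\an v_3+\an q_2\lesssim N\,.
\end{equation}

We now apply (\ref{dir}) in the same way. Each $\p^\beta v$ vanishes on $\g_{top}$, so the Poincar\'e and trace inequalities give $\|v_t\|_1+\|v_{tt}\|_1+|v|_{\frac52}+|v_t|_{\frac32}\lesssim\bar D$. After absorbing the last term of (\ref{fest}), we obtain
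\begin{equation}\label{Dest}
D+\an{\nabla q}_1\lesssim\bar D\,.
\end{equation}

\section{An $L^2$ in time estimate for $\Pi w$}\label{multiplier}

In this Section we recover the two terms added to $D$ in (\ref{DD}). Let
\[
z=\Lambda^{\frac32}\Pi w\,,\qquad M=\frac1{\lambda h_s}\int_\os z_t\cdot(2x_3z_{,3}+z)\,.
\]
Clearly $|M|\lesssim N^2$. By (\ref{trace}) and Poincar\'e's inequality, $|\Pi w|_{\frac52}^2+\|\Pi w\|_0^2\lesssim\QQ(z)$. With (\ref{Dest}), this shows that
\begin{equation}\label{DQ}
\DD^2\lesssim\bar D^2+\QQ(z)\,.
\end{equation}
We will prove, in the sense of distributions in time, that
\begin{equation}\label{Mest}
\ddt M+\frac16\QQ(z)\le C\bar D^2+CN^2\DD^2\,.
\end{equation}

\subsection{The multiplier identity}

The function $z$ solves $z_{tt}=\lambda\Delta z$ and vanishes on $\g_B$. Integration by parts gives
\begin{align*}
\int_\os z_{tt}\cdot(2x_3z_{,3}+z)&=\lambda h_s\ddt M-h_s|z_t|_0^2\,,\\
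\int_\os\Delta z\cdot(2x_3z_{,3}+z)&=h_s|z_{,3}|_0^2-h_s|\hd z|_0^2-2\|z_{,3}\|_0^2+\int_\g z\cdot z_{,3}\,.
\end{align*}
This computation is licit for finitely many horizontal frequencies. Every term on the right, and $M$ itself, is bounded by $CN_s^2$ and passes to the limit. By (\ref{trace}), $\int_\g z\cdot z_{,3}\le\|z_{,3}\|_0^2+\frac{h_s}4|z_{,3}|_0^2$. Hence
\begin{equation}\label{rellich}
\ddt M+\QQ(z)\le\frac1\lambda|z_t|_0^2+\frac54|z_{,3}|_0^2\,.
\end{equation}

\subsection{The boundary terms}

Since $w_t=v$ on $\g$, we have $|z_t|_0\lesssim D$. The operator $\Lambda^{\frac32}\Pi$ commutes with $B$, and $\Pi(qd_3)=(q-m(q))d_3$. So (\ref{stress}) gives
\[
\lambda z_{,3}=Bz+\Sigma\ \text{ on }\g\,,\qquad\Sigma=\Lambda^{\frac32}\big(\nu\Pi v_{,3}-(q-m(q))d_3+\Pi r\big)\,.
\]
The mean pressure has disappeared from the linear terms, and $|q-m(q)|_{\frac32}\lesssim\|\nabla q\|_1$. By (\ref{rest}), (\ref{Nest}) and (\ref{ext}), we have $\|r\|_2\lesssim N\DD$. Thus (\ref{Dest}) yields $|\Sigma|_0\lesssim\bar D+N\DD$. Finally, by (\ref{Bnorm}) and (\ref{lambda}),
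\[
\frac54|z_{,3}|_0^2\le\frac5{4\lambda^2}\Big(\frac65|Bz|_0^2+6|\Sigma|_0^2\Big)
\le\frac{15}8\Big(\frac{gh_s}\lambda\Big)^2\QQ(z)+C|\Sigma|_0^2\le\frac56\QQ(z)+C|\Sigma|_0^2\,.
\]
Inserting this in (\ref{rellich}) proves (\ref{Mest}).

\section{One estimate for all the differentiated problems}\label{energy}

We show here that there is a function $\Theta(t)$ such that, in the sense of distributions in time,
\begin{equation}\label{Eest}
\ddt(\EE-\Theta)+\nu\bar D^2\le CN\DD^2\,,\qquad|\Theta|\lesssim N^3\,.
\end{equation}

\subsection{The energy identity}

Fix $\beta$, and let $V=\p^\beta v$, $W=\p^\beta w$. Applying $\p^\beta$ to (\ref{ale.a}) gives
\[
JV_t=\dv\p^\beta S+F\,,\qquad\p^\beta S=\nu\nabla V-(\p^\beta q)\,a+G\,,\qquad a:\nabla V=Y\,,
\]
where
\[
F=-[\p^\beta,J]v_t-\p^\beta(b\cdot\nabla v)\,,\qquad G=\nu\p^\beta\big(\nabla v\,(K-I)\big)-[\p^\beta,a]q\,,\qquad Y=-[\p^\beta,a]:\nabla v\,.
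\]
We multiply the first equation by $V$, and $W_{tt}=\lambda\Delta W$ by $W_t$. As $W_t=V$ on $\g$,
\begin{align*}
\frac12\ddt\int_\of J|V|^2+\int_\of\p^\beta S:\nabla V&=\int_\of\Big(\frac12J_t|V|^2+F\cdot V\Big)-\int_\g\p^\beta Sd_3\cdot V\,,\\
\frac12\ddt\big(\|W_t\|_0^2+\lambda\|\nabla W\|_0^2\big)&=\int_\g BW\cdot W_t+\int_\g(\p^\beta Sd_3+\p^\beta R)\cdot V\,.
\end{align*}
Adding these and using the symmetry of $B$, we obtain
\begin{equation}\label{identity}
\ddt\EE_\beta+\nu\|\nabla V\|_0^2=\int_\of\Big(\frac12J_t|V|^2+F\cdot V-G:\nabla V\Big)+\int_\g\p^\beta R\cdot V+\int_\of(\p^\beta q)\,Y\,.
\end{equation}

\subsection{The perturbation terms}\label{perturbation}

By (\ref{p2}), (\ref{p3}), (\ref{ext})--(\ref{Rest}) and (\ref{Nest}),
\begin{align*}
\|J_tV\|_0&\lesssim\|J_t\|_2\|V\|_0\lesssim ND\,,\\
\|F\|_0&\lesssim\an{\p J}_1\an{v_t}_2+\an b_2\tn{\nabla v}+\tn b\an{\nabla v}_2\lesssim ND\,,\\
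\|G\|_0&\lesssim\tn{K-I}\,\tn{\nabla v}+\an{\p a}_1\an q_2\lesssim N\DD\,,\\
|\p^\beta R|_{-\frac12}&\lesssim\an R_2+\|R_{tt}\|_1\lesssim N\DD\,,\\
\|Y\|_0&\lesssim\an{\p a}_1\an{\nabla v}_2\lesssim\min(N,\DD)^2\,.
\end{align*}
Since $\|V\|_1\lesssim D$, the first two integrals on the right of (\ref{identity}) are bounded by $CN\DD^2$. So is the third if $\p^\beta\ne\p_t^2$, because then $\|\p^\beta q\|_0\le\an q_2\lesssim N$.

If $\p^\beta=\p_t^2$, then $Y=-a_{tt}:\nabla v-2a_t:\nabla v_t$, and we write
\begin{equation}\label{theta}
\int_\of q_{tt}Y=\ddt\Theta-\int_\of q_tY_t\,,\qquad\Theta=\int_\of q_tY\,.
\end{equation}
Here $\|q_t\|_0\lesssim N$, so that $|\Theta|\lesssim N^3$. Moreover,
\[
\|Y_t\|_0=\|a_{ttt}:\nabla v+3a_{tt}:\nabla v_t+2a_t:\nabla v_{tt}\|_0\lesssim\tn{a_t}\,\tn{\nabla v}\lesssim D^2\,.
\]
Summing over $\beta$ gives (\ref{Eest}).

\subsection{Justification at the highest order}

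For $|\beta|\le1$, the regularity $E(T)<\infty$ justifies (\ref{identity}) directly. For $|\beta|=2$, write $\p^\beta=\p''\p'$ and replace $\p''$ by the difference quotient $\p''_\varepsilon$ in the same direction. Then $V$ and $W$ are as regular as when $|\beta|=1$, and (\ref{identity}) holds with the commutators
\[
[\p''_\varepsilon\p',\phi]\psi=(\p''_\varepsilon\phi)\,(\p'\psi)^\varepsilon+\p''_\varepsilon\big((\p'\phi)\psi\big)\,,
\]
where the superscript $\varepsilon$ denotes the translate. When $\p^\beta=\p_t^2$, we use (\ref{theta}) with $\p''_\varepsilon q$ in place of $q_t$ before passing to the limit.

In the norms used in Section \ref{perturbation}, each term is now a product of factors bounded in $L^\infty$ in time, and of at most two factors in $L^2$ in time. As $\varepsilon\to0$, the former converge in measure and remain bounded, and the latter converge in $L^2_{loc}(0,T)$. So (\ref{identity}), with (\ref{theta}) inserted when $\p^\beta=\p_t^2$, holds in the sense of distributions.

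\section{Existence for all positive time near equilibrium}\label{global}

\subsection{The Lyapunov functional}\label{lyapunov}

For $0<\kappa\le1$, let
\[
\LL=\EE-\Theta+\kappa M\,.
\]
Adding (\ref{Eest}) and $\kappa$ times (\ref{Mest}) gives
\[
\ddt\LL+(\nu-C\kappa)\bar D^2+\frac\kappa6\QQ(z)\le C\delta\,\DD^2\,,
\]
while $|\LL-\EE|\lesssim(\delta+\kappa)N^2$. We fix $\kappa$ small, and then $\delta\le\rho$ small. By (\ref{Nest}) and (\ref{DQ}), there is $c>0$ such that
\[
\LL\simeq N^2\,,\qquad\ddt\LL+c\,\DD^2\le0\,.
\]
Consequently there is $C_1\ge1$ such that every solution with $N\le\delta$ on $[0,T]$ satisfies
\begin{equation}\label{apriori}
N(t)^2+\int_s^t\DD^2\le C_1N(s)^2\qquad\text{for almost all }\ 0<s<t<T\,.
\end{equation}

\subsection{Continuation}\label{continuation}

Let $\epsilon_0=\delta^2/(C_0^2C_1)$ and $N(0)^2\le\epsilon_0$. Suppose that for some $T\ge\tau$ the solution exists on $[0,T]$ and satisfies
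\begin{equation}\label{induction}
\sup_{[0,T]}N^2\le C_0^2C_1N(0)^2\,.
\end{equation}
By local existence, this is true for $T=\tau$, and $N(s)^2\le C_0N(0)^2$ for $s\le\tau$. The right side of (\ref{induction}) is at most $\delta^2$, so (\ref{apriori}) applies. Letting $s\to0$, we get
\begin{equation}\label{final}
N(t)^2+\int_0^t\DD^2\le C_0C_1N(0)^2\qquad\text{for almost all }t<T\,.
\end{equation}
We restart the solution from such a time $t\in(T-\frac\tau2,T)$. It then exists on $[0,T+\frac\tau2]$, and (\ref{induction}) holds on this longer interval. By induction, the solution is global, and (\ref{induction}) and (\ref{final}) hold for every $T$. Theorem \ref{thm1} is proved.\qed

\section{Convergence in large time to a flat interface solution}\label{convergence}

We now know that $N$ is bounded and that $\DD\in L^2(0,\infty)$.

\subsection{Convergence of the fluid velocity and of $\Pi w$}

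A function in $H^1(0,\infty;\mathcal H)$, with $\mathcal H$ a Hilbert space, tends to zero at infinity. This applies to $v$ in $H^2(\of)$ and to $v_t$ in $H^1(\of)$, which proves item 1 of Theorem \ref{thm2}. It also applies to $\Pi w$ in $H^{\frac52}(\g)$, because $\Pi w_t=\Pi v$ on $\g$.

In the solid, $\|\Pi w\|_0$ is square integrable and Lipschitz in time, so it tends to zero. For any $\varepsilon>0$, Taylor's formula gives
\[
\|\Pi w_t(t)\|_0\le\varepsilon^{-1}\|\Pi w(t+\varepsilon)-\Pi w(t)\|_0+\varepsilon\sup N\,,
\]
so $\|\Pi w_t\|_0$ tends to zero as well. In summary,
\begin{equation}\label{Pi}
|\Pi w|_{\frac52}+\|\Pi w\|_0+\|\Pi w_t\|_0\to0\,.
\end{equation}

\subsection{Convergence of the interface}

By Piola's identity and $\e_t=v$ on $\p\of$, we have $\ddt\int_\of J=\int_\of a:\nabla\e_t=\int_\of a:\nabla v=0$. The volume of each phase is therefore constant. Computing that of the solid by the divergence theorem, we get
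\[
h_eL^2=\int_\g(h_s+w^3)\,n^3\,.
\]
By periodicity, $n^3-1$ has zero mean on $\g$. Hence
\[
\gamma(t):=m(w^3)(h_s,t)-(h_e-h_s)=-\frac1{L^2}\int_\g(\Pi w)^3\,(n^3-1)\,.
\]
By (\ref{DD}) and (\ref{ext})--(\ref{Rest}), both factors in this integral, and their first two time derivatives, are bounded in $L^2(\g)$ by $C\DD$. Thus
\begin{equation}\label{gamma}
|\gamma|+|\gamma'|+|\gamma''|\lesssim\DD^2\in L^1(0,\infty)\,,
\end{equation}
and in particular $\gamma\to0$ and $\gamma'\to0$. On $\g$ we have $\eta-(h_e-h_s)d_3=\Pi w+\gamma d_3$, so item 2 follows from (\ref{Pi}).

\subsection{Convergence in $\os$}

The function $y=m(w^3)-(h_e-h_s+\gamma)\,x_3/h_s$ vanishes at $x_3=0$ and $x_3=h_s$, and
\[
y_{tt}-\lambda y_{,33}=-\gamma''x_3/h_s\,.
\]
Let $\mathcal U(t)$ be the unitary group of the free string with fixed ends, acting on the energy space $H^1_0(0,h_s)\times L^2(0,h_s)$. By Duhamel's formula and (\ref{gamma}), $\mathcal U(-t)(y,y_t)(t)$ has an integrable derivative in this space, so it converges as $t\to\infty$. If $y^\infty$ is the free wave whose initial data is this limit, then
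\begin{equation}\label{cook}
\|y-y^\infty\|_{H^1(0,h_s)}+\|y_t-y^\infty_t\|_{L^2(0,h_s)}\to0\,.
\end{equation}
The group has period $T_0=2h_s/\sqrt\lambda$, so $(y^\infty,y^\infty_t)(t)=\lim_{j\to\infty}(y,y_t)(t+jT_0)$. Since $N$ is bounded, $(y,y_t)$ is bounded in $H^3\times(H^2\cap H^1_0)$. By weak compactness, so is $(y^\infty,y^\infty_t)$.

Now set $\alpha=\eta_e^3+(h_e-h_s)\,x_3/h_s+y^\infty$. This function solves (\ref{wave1d}), has the stated regularity, and
\[
\eta-\alpha d_3=\Pi w+\big(y-y^\infty+\gamma\,x_3/h_s\big)d_3\,.
\]
By (\ref{Pi}), (\ref{gamma}) and (\ref{cook}), this difference and its time derivative tend to zero in $L^2(\os)$. They are bounded in $H^3(\os)$ and $H^2(\os)$ respectively, so interpolation gives item 3. Theorem \ref{thm2} is proved.\qed

\end{document}
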